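\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{main-theorem}{Main Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\st}{st}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
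\newcommand{\m}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Mg}[1]{\overline{\mathcal{M}}_{#1}}

\begin{document}

\title[Tails of simple and parabolic singularities]{Moduli spaces of tails of simple and parabolic curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple or parabolic plane curve singularity we construct smooth and proper moduli stacks of towers of tails. They join the normalization of the stack of stable limits to a weighted projective stack by divisorial contractions, and they realize its log canonical models. This extends Fedorchuk's theorem from types $A$ and $D$ to $E_6$, $E_7$, $E_8$, $\widetilde E_7$ and $\widetilde E_8$. The range is optimal: for every other quasi-homogeneous plane curve singularity, the normalized stack with its boundary is not log canonical. We also prove that the stack of stable limits of a quasi-homogeneous plane curve singularity is normal only in types $A$ and $D$.
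\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two compact moduli spaces are attached to a quasi-homogeneous plane curve singularity $f=0$. One is the projectivized space of its deformations of negative weight. The other records what stable reduction does to its smoothings. We determine for which $f$ the passage between them is a log minimal model program through smooth moduli stacks, starting from a normal crossing pair.

\begin{definition}[Stack of stable limits \cite{Has,Fed}]
Let $C$ be a proper integral curve of geometric genus at least $2$ whose only singularity is $f=0$, and let $n$ be the number of branches. The stable limit of a smoothing of $C$ consists of the normalization $\widetilde C$ and an $n$-pointed stable curve, its \emph{tail}. The tails form a closed substack $\cT_f\subset\Mg{g,n}$ depending only on $f$. We give it the reduced structure.
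\end{definition}

Hassett \cite{Has} produced smooth tails by a weighted blow-up; they are the smooth fibers of Pinkham's family \cite{Pin} of deformations of negative weight. In types $A$ and $D$ these curves are hyperelliptic. Using weighted double covers, Fedorchuk \cite[Main Theorems 1 and 2]{Fed} proved that $\cT_{A_k}$ and $\cT_{D_k}$ are smooth, contracted them step by step to weighted projective stacks through smooth moduli stacks, and identified the steps as log canonical models.

Double covers are not available beyond these types. The smooth tails of $E_6$, for instance, are plane quartics with a marked hyperflex; see \cite{CY} for the relation of such loci to strata of differentials. The closest work in type $E$ is that of Casalaina-Martin and Laza \cite{CML}. They resolve the map from the deformation space of an $ADE$ curve to $\overline M_g$ by the wonderful blow-up of the Weyl cover. We use the Weyl cover too, for positivity and finiteness, but our stacks are defined directly by a moduli problem.

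\subsection{Statement of results}
Here is an informal description of that problem. A \emph{planar tail} of $f$ is a nontrivial deformation of $f=0$ by terms of lower weighted degree, completed in a weighted projective plane and marked by its points at infinity. Planar tails form a weighted projective stack $\cP_f$. To \emph{sprout} a singular point of type $T$ is to normalize it and attach a planar tail of $T$ along its preimages.

A \emph{class} is a set $S$ of simple singularity types that contains $A_1$ and is closed under deformation. An \emph{$S$-tower} starts with a planar tail of $f$ and keeps sprouting the singular points whose types are not in $S$, until none remain. The intermediate curves are part of the data. We write $\delta_{\red}$ for the divisor of towers in which some point is sprouted, and $\delta_{\irr}$ for the closure of the locus of irreducible nodal curves.

\begin{main-theorem}[Simple and parabolic case]\label{main1}
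Let $f$ be of type $A_k$ $(k\geq2)$, $D_k$, $E_6$, $E_7$, $E_8$, $\widetilde E_7$ or $\widetilde E_8$.
\begin{enumerate}
\item For every class $S$, the $S$-towers form a smooth, proper and irreducible Deligne--Mumford stack $\cH_f[S]$ with a projective coarse space $H_f[S]$.
\item Stabilizing the last curve of a tower defines a morphism $\cH_f[A_1]\to\cT_f$, and this morphism is the normalization. The divisor $\delta_\irr+\delta_\red$ on $\cH_f[A_1]$ has normal crossings.
\item For $S\subset S'$ there is a reduction morphism $\cH_f[S]\to\cH_f[S']$. It is a composition of divisorial contractions, each of which is \'etale locally a product of weighted blow-ups.
\item If $S$ contains all simple types, then $\cH_f[S]=\cP_f$.
\item Let $\alpha\in(\lct(f),1]\cap\QQ$ and $S_\alpha=\{T:\lct(T)\geq\alpha\}$. Then
\[
H_f[S_\alpha]=\proj R\bigl(\cH_f[A_1],\,K_{\cH_f[A_1]}+\alpha\delta_\irr+\delta_\red\bigr).
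\]
The right side is a point for $\alpha=\lct(f)$ and is empty for smaller $\alpha$.
\end{enumerate}
\end{main-theorem}

\begin{remark}
The model changes at the values $\alpha=\frac12+\frac1h$, where $h$ is the Coxeter number of a non-nodal singularity of a planar tail. The new cases are as follows.
\[
\begin{array}{c|l|l|c}
f&\cP_f&h&\lct(f)\\ \hline
E_6&\cP(2,5,6,8,9,12)&3,4,5,6,8&7/12\\
E_7&\cP(1,3,4,5,6,7,9)&3,\dots,8,10,12&5/9\\
E_8&\cP(1,4,6,7,9,10,12,15)&3,\dots,8,10,12,18&8/15\\
\widetilde E_7&\cP(1,1,2,2,2,3,3,4)&3,\dots,8,10,12,18&1/2\\
\widetilde E_8&\cP(1,2,2,3,3,4,4,5,6)&3,\dots,10,12,14,18,30&1/2
\end{array}
\]
In type $D$, Fedorchuk also varies the coefficient of a Weierstrass divisor. That refinement is particular to hyperelliptic curves, and we do not pursue it.
\end{remark}

Our second theorem shows that the normalization in Part (2) is needed and that the list of singularities cannot be extended. For any $f$, exactly one irreducible component of $\cT_f$ contains smooth curves (Lemma \ref{L:first-step}). Let $\cT_f^\nu$ be its normalization. Let $\delta_\irr$ and $\delta_\red$ be the sums of the boundary divisors of $\cT_f^\nu$ whose general member is irreducible and reducible, respectively.

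\begin{main-theorem}[Converse]\label{main2}
Let $f$ be any quasi-homogeneous plane curve singularity other than a node.
\begin{enumerate}
\item The stack $\cT_f$ is normal if and only if $f$ is of type $A$ or $D$.
\item If $f$ is neither simple nor parabolic, then $(\cT_f^\nu,\alpha\delta_\irr+\delta_\red)$ is not log canonical for any $\alpha>1/2$.
\end{enumerate}
In particular, $\cT_f^\nu$ is smooth with normal crossing boundary exactly for the singularities of Main Theorem \ref{main1}.
\end{main-theorem}

The ``if'' in Part (1) is Fedorchuk's theorem. Part (2) concerns the pair; we do not decide for which $f$ the stack $\cT_f^\nu$ alone is smooth.

\subsubsection*{Roadmap of the proof}
Section \ref{S:tails} shows that sproutings are parameterized by a weighted blow-up of the base. Parts (1), (3) and (4) of Main Theorem \ref{main1} follow in Section \ref{S:towers}. Part (5) is reduced in Section \ref{S:MMP} to an inequality for root systems. Part (2) is completed in Section \ref{S:stabilization}, and Main Theorem \ref{main2} is proved in Section \ref{S:converse}.

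\subsection{Notation and conventions}
We work over $\CC$, and moduli problems are posed on schemes of finite type. A family of curves is a proper flat algebraic space with reduced connected one-dimensional fibers. We put $R(X,D)=\bigoplus_{k\geq0}H^0(X,\lfloor kD\rfloor)$. A $\QQ$-divisor on a stack is \emph{ample} if it comes from an ample one on the coarse space.

Throughout, $f\in\CC[x,y]$ is reduced and weighted homogeneous of degree $d$, for coprime positive weights $w_x\leq w_y$. The origin is a singular point of $f=0$ and is not a node. \emph{Degree} means weighted degree, and \emph{order} refers to the usual grading. If $w_x<w_y$, the part of $f$ of lowest order is a multiple of a single monomial $x^\epsilon y^k$, with $\epsilon\leq1$ and $k\geq2$. In all cases $d>w_x+w_y$.

The Milnor number $\mu$ satisfies $\mu-1=2g-2+n$, and $\lct(f)=(w_x+w_y)/d$. The singularity is simple if and only if $\lct(f)>1/2$, and then $\lct(f)=1/2+1/h$ with $h$ the Coxeter number. It is \emph{parabolic} if $\lct(f)=1/2$. The parabolic types are $\widetilde E_7$, four concurrent lines, and $\widetilde E_8$, three curves $y=\lambda_ix^2$ \cite{Arn,Sai}. For each simple type $T\neq A_1$ we fix an equation and write $\mu_T$, $d_T$, $h_T$ for its invariants.

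\section{Planar tails and sproutings}\label{S:tails}

\subsection{Planar tails}
Choose monomials $m_1,\dots,m_N$ forming a basis of the part of degree $<d$ of $\CC[x,y]/(f_x,f_y)$. Put
\[
d_i=d-\deg m_i,\qquad F_a=f+\sum a_im_i,\qquad t\cdot a=(t^{d_i}a_i)_i .
\]
The syzygy between $f_x$ and $f_y$ has degree $2d-w_x-w_y>d$. Hence every polynomial of degree $<d$ is uniquely of the form
\begin{equation}\label{E:decomposition}
g_1f_x+g_2f_y+\sum c_im_i,\qquad \deg g_1<w_x,\quad \deg g_2<w_y,
\end{equation}
and the decomposition respects the grading. Call a substitution $\phi=(\phi_x,\phi_y)$ \emph{unipotent} if the parts of highest degree of $\phi_x$ and $\phi_y$ are $x$ and $y$. Applying \eqref{E:decomposition} one degree at a time, we see that a polynomial with leading part $f$ equals $F_a\circ\phi$ for a unique $a$ and a unique unipotent $\phi$. This holds with coefficients in any $\CC$-algebra.

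\begin{definition}
For $b\neq0$, the \emph{planar tail} $C_b$ is the closure of $\{F_b=0\}$ in $\PP(w_x,w_y,1)$, marked by its points at infinity $p_1,\dots,p_n$. These curves form a family over $\cP_f=\cP(d_1,\dots,d_N)$. The locus of singular members is denoted by $\Delta$.
\end{definition}

The $p_j$ are smooth points and correspond to the branches of $f$. Let $e_j$ be the order of the generic stabilizer of $\GG_m$ on the $j$-th branch. It equals $1$ unless the branch is a coordinate axis, so some $e_j$ equals $1$. Since $f$ is reduced, degrees can be read off from poles:
\begin{equation}\label{E:poles}
\begin{gathered}
\text{a regular function on $\{F_b=0\}$ is a polynomial of degree $\leq k$}\\
\text{if and only if its pole at each $p_j$ has order $\leq k/e_j$.}
\end{gathered}
\end{equation}
The next lemma is a form of Pinkham's theorem \cite{Pin}.

\begin{lemma}\label{L:pinkham}
The map from $\cP_f$ to the stack of $n$-pointed curves is a monomorphism.
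\end{lemma}
\begin{proof}
Statement \eqref{E:poles} holds over any local base. An isomorphism of pointed curves $C_b\to C_{b'}$ is therefore induced by a unique invertible substitution $\phi$ with $\deg\phi_x\leq w_x$ and $\deg\phi_y\leq w_y$. Moreover $F_{b'}\circ\phi$ is a scalar multiple of $F_b$.

The leading part of $\phi$ is a graded automorphism fixing every $p_j\in\PP(w_x,w_y)\simeq\PP^1$. Modulo $\GG_m$, graded automorphisms act faithfully on this line. They act as $\mathrm{PGL}_2$ if $w_y=1$, as the affine group if $1=w_x<w_y$, and as $\GG_m$ otherwise. Because $f$ is singular and not a node, the open orbit contains at least three, two, or one of the $p_j$, respectively. So the leading part lies in $\GG_m$. After composing with its inverse, $\phi$ is unipotent, and uniqueness gives $\phi=\mathrm{id}$ and $b=b'$.
\end{proof}

A family over a smooth base is \emph{versal} at a fiber if the local classifying map to $\prod_q\Def(q)$ is smooth, where $q$ runs over the singular points of that fiber. For parabolic $f$, the following fact goes back to Looijenga \cite{Loo}.

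\begin{lemma}\label{L:versal}
Let $f$ be simple or parabolic and $b\neq0$. The family $F_a=0$ is versal at $b$, the singularities of $C_b$ are simple, and their Milnor numbers have sum less than $\mu$.
\end{lemma}
\begin{proof}
The algebra $M=\CC[x,y]/(\partial_xF_b,\partial_yF_b)$ is filtered by degree, and its associated graded algebra is the Milnor algebra of $f$. By Euler's identity, $F_b=\sum(d_i/d)b_im_i\neq0$ in $M$. Thus the Tjurina algebra $M/(F_b)$ has dimension less than $\mu$. If $f$ is simple, the $m_i$ span $M$ and everything follows.

If $f$ is parabolic, the $m_i$ span the hyperplane $M_{<d}$. The graded algebra is Gorenstein with socle in degree $d$, so some multiple of $F_b$ lies outside $M_{<d}$. Hence the $m_i$ span $M/(F_b)$, which is versality. A non-simple plane curve singularity deforms to a parabolic one \cite{Arn}. Its Tjurina number is therefore at least $9$, and at least $10$ if its multiplicity is $3$. But $\mu=9$ for $\widetilde E_7$, while for $\widetilde E_8$ we have $\mu=10$ and $C_b$ has multiplicity at most $3$ everywhere.
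\end{proof}

The \emph{special points} of the normalization of $C_b$ are the $p_j$ and the preimages of the singular points. A component of $C_b$ is \emph{stable} if its normalization is stable when marked by the special points.

\begin{lemma}\label{L:components}
Let $b\neq0$.
\begin{enumerate}
\item[(a)] For any $f$, the curve $C_b$ has a stable component. An unstable component is rational with exactly two special points, and contains no node of $C_b$.
\item[(b)] If $f$ is simple or parabolic, there is at most one unstable component, and there is none in type $A$. Such a component is smooth, and its point at infinity corresponds to a smooth branch of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Milnor's formula, the log canonical bundle of the pointed normalization has total degree $(\mu-1)-\sum_q(\mu_q-1)$. As $\sum\mu_q\leq\mu$, this is positive unless some $\mu_q$ equals $\mu$. That is impossible, since all coordinates $a_i$ vanish on the $\mu$-constant stratum \cite{Var}.

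Every component has a point at infinity, and contains a singular point if $C_b$ is singular. So an unstable component has exactly two special points. By B\'ezout's theorem, two complementary subcurves of $C_b$ have the same intersection number as the corresponding factors of $f$. This number is at least $2$, because $f$ is not a node. An unstable component through a node would give intersection number $1$.

(b) Call a component a \emph{line} if it has one point at infinity and that point corresponds to a smooth branch. A line is a graph over a coordinate axis, so it is smooth and rational. Suppose that there is an unstable component, and let $q$ be the singular point of $C_b$ on it. By (a), $C_b$ is reducible.

If $n=2$, there are two components and they meet only at $q$, so any line among them is unstable. In type $A$ both are lines, contrary to (a). In types $D$ and $E_7$ one is a line, and by (a) the other is stable.

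If $n\geq3$, all branches are smooth and unstable components are lines. Suppose that there are two of them. Both pass through $q$, and the residual curve meets them only there. For $n=3$ the residual curve is then a third unstable line. For $\widetilde E_7$ it is a conic meeting two distinct lines doubly at $q$, hence a pair of lines through $q$. Both cases contradict (a).
\end{proof}

\subsection{Sproutings}\label{S:standard}
Let $t$ be a function on a scheme $B$ and let $b\colon B\to\bA^N\smallsetminus0$. Substitute
\[
x=u^{w_x}\xi,\qquad y=u^{w_y}\eta,\qquad t=u\zeta
\]
in $F_{t\cdot b}$ and divide by $u^d$. The \emph{standard model} $X(t,b)$ is the quotient of
\begin{equation}\label{E:standard}
\Bigl\{u\zeta=t,\quad f(\xi,\eta)+\sum b_i\zeta^{d_i}m_i(\xi,\eta)=0,\quad(\xi,\eta,\zeta)\neq0\Bigr\}
\end{equation}
by $\GG_m$, acting on $(u,\xi,\eta,\zeta)$ with weights $(-1,w_x,w_y,1)$. This is the weighted blow-up used in \cite{Has} and, for type $A$, in \cite[Section 7]{Fed}.

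The scheme \eqref{E:standard} is a relative complete intersection, so $X(t,b)$ is flat over $B$, and its formation commutes with base change. It maps properly to $\{F_{t\cdot b}=0\}$, and isomorphically away from $x=y=t=0$. The chart $\zeta\neq0$ is the family $\{F_b=0\}$. Since $f=0$ is smooth off the origin, near $u=\zeta=0$ the model is \'etale locally the quotient of $\{u\zeta=t\}$ by the $e_j$-th roots of unity. Thus a fiber over $t=0$ is the normalization of $f=0$ joined to $C_b$ at $n$ \emph{attaching nodes}, with smoothing parameters $t^{e_j}$.

\begin{definition}\label{D:sprouting}
Let $T\neq A_1$ be a simple type. Let $\cX\to B$ be a family of curves with simple singularities, none of which has $T$ as a proper deformation. A \emph{$T$-sprouting} is a proper morphism $\cX'\to\cX$ that is an isomorphism away from the points of type $T$, and that near each such point is \'etale locally a standard model for $T$. We write $\Spr_T(\cX/B)$ for the stack over $B$ of $T$-sproutings of base changes of $\cX$.
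\end{definition}

Neither the local coordinates nor $t$ and $b$ belong to the data. To recover them we show that coordinate changes respect weights.

\begin{lemma}\label{L:filtration}
Let $(R,\m)$ be a complete noetherian local $\CC$-algebra with residue field $\CC$, and let $t,a_1,\dots,a_N\in\m$. Let $J_k\subset R[[x,y]]$ be generated by the elements $x^iy^jt^l$ with $iw_x+jw_y+l\geq k$. Let $\phi$ be an $R$-automorphism of $R[[x,y]]$ whose reduction modulo $\m$ preserves the ideal $(f)$. If $F_a\circ\phi\in J_d$, then
\[
a_i\in(t^{d_i}),\qquad\phi_x\in J_{w_x},\qquad\phi_y\in J_{w_y}.
\]
\end{lemma}
\begin{proof}
First let $R=\CC$. Only the claim on $\phi_y$ for $w_x<w_y$ needs proof. The multiple tangent line $y=0$ is preserved, so $\phi_x(x,0)$ has order $1$. Suppose that $\phi_y(x,0)$ has order $j<w_y/w_x$. Then the monomial $x^\epsilon y^k$ of lowest order in $f$ contributes the unique term of lowest order to $(f\circ\phi)(x,0)$. This order is $\epsilon+jk<d/w_x$, which is impossible for a multiple of $f(x,0)$.

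In general, we may now compose with a constant substitution and assume that $\phi\equiv\mathrm{id}$ modulo $\m$. Suppose that the conclusion holds modulo $\m^k$, and work modulo $\m^{k+1}$. Write $\phi=\phi^\circ+(g_1,g_2)$ and $a=a^\circ+c$. Here $\phi^\circ$ and $a^\circ$ satisfy the conclusion, while $g_1,g_2,c$ are as in \eqref{E:decomposition} with coefficients in $\m^k$. Then
\[
g_1f_x+g_2f_y+\sum c_im_i=F_a\circ\phi-F_{a^\circ}\circ\phi^\circ\in J_d .
\]
So the part of degree $d-l$ of the left side is divisible by $t^l$. By the uniqueness in \eqref{E:decomposition}, so are the corresponding parts of $g_1$, $g_2$ and $c$. This proves the conclusion modulo $\m^{k+1}$, and Krull's intersection theorem finishes the proof.
\end{proof}

Let $\Bl_T=[\bA^1\times(\bA^{\mu_T}\smallsetminus0)/\GG_m]$, with weights $(-1,d_1,\dots,d_{\mu_T})$ on $(t,b)$. The map $(t,b)\mapsto t\cdot b$ makes it the weighted blow-up of the origin of $\Def(T)=\bA^{\mu_T}$. Its exceptional divisor is $\cP_T$.

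\begin{prop}\label{P:sprouting}
Suppose that a fiber of $\cX\to B$ has exactly $k$ points of type $T$. \'Etale locally near that fiber, their classifying maps give an isomorphism
\[
\Spr_T(\cX/B)\simeq B':=B\times_{\Def(T)^k}(\Bl_T)^k.
\]
In particular, $\Spr_T(\cX/B)$ is a Deligne--Mumford stack, proper over $B$.
\end{prop}
\begin{proof}
The locus of points of type $T$ is closed in $\cX$ and finite over $B$. By versality and approximation \cite{Elk}, after an \'etale localization of $B$ it splits into $k$ pieces, near each of which $\cX$ is \'etale equivalent to a family $F_a=0$. Gluing in the standard models gives a sprouting over $B'$. We obtain a map from $B'$ to the algebraic $B$-stack $\mathfrak M$ of all morphisms from families of curves to $\cX$.

\emph{Step 1: $B'\to\mathfrak M$ is a monomorphism.} Over a closed point of $B$, an isomorphism of sproutings is a collection of isomorphisms of pointed planar tails. By Lemma \ref{L:pinkham}, the map is fully faithful on closed points. Now consider a tangent vector to $B'$ with trivial image in $\mathfrak M$. Its image in $B$ is trivial. Each parameter $t$ vanishes on it, because $t$ smooths an attaching node with $e_j=1$. Each tail is then a closed subfamily, and is a trivial pointed deformation. By Lemma \ref{L:pinkham} the tangent vector is zero. Automorphism groups are reduced in characteristic zero, so $B'\to\mathfrak M$ is representable and unramified. Its diagonal is thus a surjective open immersion.

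\emph{Step 2: every sprouting factors through $B'$.} A monomorphism of finite type through which all local Artinian subschemes factor is an isomorphism. So it suffices to treat a sprouting over a local Artinian ring $R_0$. At a point of type $T$ it is a standard model $X(t,b')$ in some coordinates. These are related to our chosen coordinates by an identity
\[
F_a=v\cdot(F_{t\cdot b'}\circ\phi)\quad\text{in }R_0[[x,y]],
\]
where $v$ is a unit and $\phi$ is an automorphism.

Write $R_0$ as a quotient of a power series ring $R$, and lift $t,b',v,\phi$ to $R$ with $t\neq0$. By formal versality, we can adjust the lifts of $v$ and $\phi$ and choose a lift of $a$ so that the identity holds over $R$. Lemma \ref{L:filtration}, applied first to $\phi^{-1}$ and then to $\phi$, shows that $a=t\cdot b$ for some $b$ and that $\phi$ preserves every $J_k$. Since $t$ is not a zero divisor,
\[
\bigoplus_{k\in\mathbb Z}J_ku^{-k}=R[[x,y]]\otimes_{R[x,y]}R[u,\xi,\eta,\zeta]/(u\zeta-t).
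\]
So $\phi$ induces an automorphism of this algebra, which matches the equations \eqref{E:standard} for $b$ and $b'$ up to a unit. The two tails over the closed point are then isomorphic, so $b$ is nonzero there by Lemma \ref{L:versal}. Restricting to $R_0$, the given sprouting is isomorphic to $X(t,b)$ over the completed local ring of $\cX$. By formal gluing \cite{Stacks}, these isomorphisms and the identity away from the $k$ points define an isomorphism over $\cX$.
\end{proof}

\section{Towers of tails}\label{S:towers}

In this section and the next, $f$ is simple or parabolic. Given a class $S$, let $T_1,\dots,T_m$ be the simple types outside $S$ with Milnor number less than $\mu$. We list each of them before its proper deformations.

\begin{definition}
An \emph{$S$-tower} over $B$ is a sequence of families of $n$-pointed curves
\[
\cX_m\to\cdots\to\cX_1\to\cX_0
\]
over $B$, in which $\cX_0$ is \'etale locally on $B$ of the form $C_b$, and $\cX_i\to\cX_{i-1}$ is a $T_i$-sprouting. Isomorphisms are isomorphisms of diagrams. The stack of $S$-towers is $\cH_f[S]$.
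\end{definition}

By Lemma \ref{L:versal}, a $T$-sprouting introduces only nodes and proper deformations of $T$. Hence Definition \ref{D:sprouting} applies at each step, and all singularities of $\cX_m$ lie in $S$.

The order of the list is immaterial. Two permitted orders differ by exchanges of consecutive types $T,T'$, neither of which deforms to the other. At such a step, the points of types $T$ and $T'$ form disjoint closed sets, and sprouting one type creates no points of the other. The two steps, in either order, amount to a pair of sproutings of the same family.

\subsection{Deformation theory}
Call a singular point \emph{free} if it is not an attaching node. Each sprouted point $v$ of a tower has a parameter $t_v$, defined on a smooth chart.

\begin{theorem}\label{T:smooth}
The stack $\cH_f[S]$ is a smooth, proper and irreducible Deligne--Mumford stack. Near any tower, the parameters $t_v$ and the classifying maps of the free singular points $q$ of $\cX_m$ define a smooth morphism from a chart to
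\begin{equation}\label{E:chart}
\prod_v\bA^1\times\prod_q\Def(q).
\end{equation}
\end{theorem}
\begin{proof}
We argue by induction on the length of the sequence. The stack of families $\cX_0$ is $\cP_f$ by Lemma \ref{L:pinkham}, and it has the stated property by Lemma \ref{L:versal}. By Proposition \ref{P:sprouting}, the next stage is proper and Deligne--Mumford over the previous one. On charts, it replaces each factor $\Def(q)$ of type $T_i$ in \eqref{E:chart} by $\bA^1\times(\bA^{\mu_{T_i}}\smallsetminus0)$, with coordinates $(t,b)$. The new free singular points lie in the chart $\{F_b=0\}$ of the standard model. By Lemma \ref{L:versal}, the space of $b$ maps smoothly to the product of their deformation spaces. This completes the induction. The towers with no sprouted point form a dense open substack, which is also open in $\cP_f$; irreducibility follows.
\end{proof}

For $T\notin S$, let $E_T$ be the Cartier divisor defined locally by the product of the $t_v$ with $v$ of type $T$. Then $\delta_\red=\sum E_T$, and $\delta_\irr$ is locally the sum of the discriminants of the factors $\Def(q)$. In particular, $\delta_\irr+\delta_\red$ has normal crossings on $\cH_f[A_1]$.

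\subsection{Reduction morphisms}\label{S:reduction}
For $S\subset S'$, list the types outside $S'$ first. Truncating a tower then defines a morphism $\rho\colon\cH_f[S]\to\cH_f[S']$, which factors into steps with $S'=S\cup\{T\}$. By Proposition \ref{P:sprouting} and Theorem \ref{T:smooth}, such a step is locally a smooth pullback of $(\Bl_T)^k\to\Def(T)^k$. Its exceptional locus is the divisor $E_T$, and $-E_T$ is relatively ample. If $S$ contains all simple types, then $\cH_f[S]=\cP_f$. Hence all the coarse spaces are projective. This proves Parts (1), (3) and (4) of Main Theorem \ref{main1}.

We also obtain a description of the fiber of $\cH_f[S]\to\cP_f$ over $C_b$. Attaching towers gives a finite surjection onto it from
\begin{equation}\label{E:fiber}
\prod_q\cH_q[S],
\end{equation}
where $q$ runs over the singular points of $C_b$ with type outside $S$. The local divisor $t_q=0$ restricts to the pullback of $\cO_{\cP_q}(-1)$.

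\section{The log minimal model program for $\cT_f$}\label{S:MMP}

\subsection{Log canonical divisors}
On $\cH_f[S]$, let $L$ be the pullback of $\cO_{\cP_f}(1)$, and put $D_\alpha=K+\alpha\delta_\irr+\delta_\red$.

\begin{prop}\label{P:canonical}
We have
\begin{equation}\label{E:canonical}
D_\alpha=\mu d\,\bigl(\alpha-\lct(f)\bigr)L-\sum_{T\notin S}\mu_Td_T\bigl(\alpha-\lct(T)\bigr)E_T.
\end{equation}
\end{prop}
\begin{proof}
The degrees occurring in the Milnor algebra are at most $d$ and are symmetric about $d-w_x-w_y$. So $\sum d_i=\mu(w_x+w_y)=\mu d\lct(f)$. The discriminant is defined by the determinant of multiplication by $F_a$ on the algebra $M$ of Lemma \ref{L:versal}. This equation has degree $\mu d$, and it is reduced by versality. This proves the formula on $\cP_f$. The same computations for $T$ show that a step $\rho$ with exceptional divisor $E_T$ satisfies
\[
K+E_T=\rho^*K+\mu_Td_T\lct(T)E_T,\qquad\delta_\irr=\rho^*\delta_\irr-\mu_Td_TE_T.
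\]
Also $\rho^*E_{T'}=E_{T'}$ for the earlier types $T'$. The formula follows by induction.
\end{proof}

\subsection{Weyl covers}
We need two classical results. They are usually stated for the surface $z^2=f$, which has the same deformation space and discriminant.

\begin{itemize}
\item Let $f$ be simple, with root system $\Phi$, Weyl group $W$ and reflection representation $V$. There are homogeneous invariants $P_i$ of degrees $hd_i/d$ giving an isomorphism $P\colon V/W\to\bA^\mu$ that takes the branch divisor to the discriminant. The singularities over $P(v)$ have the types of the irreducible components of $\{r\in\Phi:r(v)=0\}$. See \cite{Bri} and \cite[Section 2]{CML}. We put $Y=\PP(V)$.
\item Let $f$ be of type $\widetilde E_k$. Let $\Phi=E_k$, with root lattice $Q$ and Weyl group $W$. For a suitable elliptic curve $E$, put $Y=\Hom(Q,E)$. Then $Y/W$ is the coarse space of $\cP_f$, and $\Delta$ is the image of the union of the divisors $\{r=0\}$, $r\in\Phi$. See \cite{Loo,Mer}.
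\end{itemize}

In both cases let $M_r=\{r=0\}\subset Y$ be the mirror of $r$, and let $\Phi^y=\{r:y\in M_r\}$. \emph{Roots are always counted up to sign}; thus an irreducible system $\Psi$ has $|\Psi|=h_\Psi\rk\Psi/2$ elements.

\begin{lemma}\label{L:local-weyl}
The irreducible components $\Psi$ of $\Phi^y$ correspond to the singular points $q$ of the planar tail at $y$, with equal types. Near $y$, the classifying map to $\Def(q)=V_q/W_q$ lifts to a smooth map to $V_q$. This lift pulls the mirrors back to the divisors $M_r$, $r\in\Psi$.
\end{lemma}
\begin{proof}
We use analytic germs. In the simple case we replace $Y$ by $V\smallsetminus0$ and let $B=\bA^\mu\smallsetminus0$. In the parabolic case let $B$ be an \'etale chart of $\cP_f$. Here $\cP_f$ has trivial stabilizers in codimension one, so the smooth germ $(Y,y)$ lifts to $B$.

Now $Y$ and $B\times_{\prod\Def(q)}\prod V_q$ are two smooth finite covers of $B$. Both are branched exactly over the discriminant, with index $2$. By Abhyankar's lemma and purity of the branch locus, they are isomorphic. The resulting bijection of mirrors preserves linear dependence of conormal directions. So it preserves irreducible components, ranks and numbers of roots, and the last two determine the type.
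\end{proof}

Let $Y_S$ be the normalization of $H_f[S]$ in the function field of $Y$, and let $\pi\colon Y_S\to Y$ be the induced map. We use the same names for $\QQ$-divisors on $\cH_f[S]$ and the corresponding ones on $Y_S$. An \emph{arc} is a germ $\gamma\colon(\CC,0)\to Y_S$ not contained in any $\pi^{-1}(M_r)$. For real $s\geq0$ put
\[
\nu_r=\ord_\gamma\pi^*M_r,\qquad\Phi(s)=\{r:\nu_r>s\}.
\]
The mirrors are linear in local coordinates, so the $\Phi(s)$ form a decreasing chain of parabolic subsystems of $\Phi(0)$. Let $n_T(s)$ be the number of components of $\Phi(s)$ of type $T$.

\begin{lemma}\label{L:arcs}
For $T\notin S$ we have $\displaystyle\frac{d_T}{h_T}\ord_\gamma E_T=\int_0^\infty n_T(s)\,ds$.
\end{lemma}
\begin{proof}
Both sides scale in the same way under ramified base change. So we may lift $\gamma$ to the stack and take roots of its parameter $\tau$. By Lemma \ref{L:local-weyl}, both sides are sums over the components $\Psi$ of $\Phi(0)$. Near the corresponding singular point, the family is $F_{P(v)}=0$ for an arc $v$ in $V_\Psi$ with $\ord r(v)=\nu_r$.

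We compare the two contributions of $\Psi$ by induction on its rank. If its type is in $S$, both vanish. Otherwise put $\nu=\min_{r\in\Psi}\nu_r$ and write $v=\tau^\nu v'$, so that $v'(0)\neq0$. By homogeneity, the point is sprouted with
\[
t=\tau^{\nu h_\Psi/d_\Psi},\qquad b=P(v').
\]
This accounts for the integral over $[0,\nu)$. The singular points of the new tail correspond to the components of $\{r\in\Psi:\nu_r>\nu\}$, and $\ord r(v')=\nu_r-\nu$. By Lemma \ref{L:local-weyl} and induction, they account for the integral over $[\nu,\infty)$.
\end{proof}

\subsection{An inequality for root systems}
Fix a rational number $c\in(0,1]$. An irreducible simply laced root system $\Psi$ is \emph{small} if $c|\Psi|\leq\rk\Psi$, that is, if $c\leq2/h_\Psi$. Otherwise it is \emph{large}. For any simply laced system $\Sigma$ put
\[
\varrho(\Sigma)=\sum_\Psi\min(c|\Psi|,\rk\Psi),
\]
the sum being over its irreducible components. Given weights $\lambda_r$, write $\lambda(J)=\sum_{r\in J}\lambda_r$.

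\begin{lemma}\label{L:weights}
Let $\Sigma=\Sigma_0\supsetneq\Sigma_1\supsetneq\cdots\supsetneq\varnothing$ be a chain of parabolic subsystems. There are rational weights $0<\lambda_r\leq c$ on $\Sigma$ such that:
\begin{enumerate}
\item[(i)] $\lambda(J)\leq\rk J$ for all subsets $J\subset\Sigma$;
\item[(ii)] $\lambda(\Sigma_i)=\varrho(\Sigma_i)$ for all $i$;
\item[(iii)] if $\Sigma$ is irreducible and large and $r\notin\Sigma_1$, then $\lambda_r<c$, and the inequality in \textup{(i)} is strict whenever $r\in J$ and $\rk J<\rk\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the rank, and may assume that $\Sigma$ is irreducible, with Coxeter number $h$. Normalize $|r|^2=2$. By Schur's lemma, the orthogonal projection $p_U$ to a real subspace $U$ satisfies
\begin{equation}\label{E:trace}
\sum_{r\in\Sigma}|p_Ur|^2=h\dim U.
\end{equation}
(This identity also underlies the Dunkl systems of \cite{CHL}.) In particular, $2|J|\leq h\rk J$ for every $J$. So if $\Sigma$ is small, the constant weights $c$ work.

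Let $\Sigma$ be large. Let $\Sigma'$ be a union of components of $\Sigma_1$ that includes all the large ones. Define weights $\lambda'$ as follows. On a large component of $\Sigma'$, use the weights given by induction for the induced chain. On a small component $\Psi$ of $\Sigma'$, use the constant $2/h_\Psi$. For $r\notin\Sigma'$, put $\lambda'_r=|\bar r|^2/h$, where $\bar r\neq0$ is the projection of $r$ to $(\Sigma')^\perp$. Then (i) holds inside $\Sigma'$, and $\lambda'(\Sigma')=\rk\Sigma'$. By \eqref{E:trace}, $\lambda'(\Sigma)=\rk\Sigma$.

For any $J$, let $U$ be the span of the $\bar r$ with $r\in J\smallsetminus\Sigma'$. Then \eqref{E:trace} gives
\[
\lambda'(J)\leq\rk(J\cap\Sigma')+\dim U\leq\rk J.
\]
Suppose that equality holds and $U\neq0$. Then $J$ contains every root outside $U^\perp$, and we claim that these roots span. Indeed, if a root $r\in U^\perp$ is not orthogonal to a root $r'\notin U^\perp$, then one of $r'\pm r$ is a root outside $U^\perp$. So every root lies in their span or is orthogonal to it, and irreducibility proves the claim. Thus $\lambda'$ satisfies (i) and (iii).

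It remains to correct the weights on the small components $\Psi$ of $\Sigma_1$. There $\lambda'$ equals $2/h_\Psi$ if $\Psi\subset\Sigma'$, and $2/h$ otherwise. Since $2/h<c\leq2/h_\Psi$, we can write
\[
c=\theta_\Psi\frac2{h_\Psi}+(1-\theta_\Psi)\frac2h,\qquad0<\theta_\Psi\leq1 .
\]
Include each small $\Psi$ in $\Sigma'$ independently with probability $\theta_\Psi$, and let $\lambda$ be the average of $\lambda'$. Averaging preserves (i), (iii) and the total weight. On each component of $\Sigma_1$, the average is the solution given by induction. This proves (ii).
\end{proof}

\subsection{Log canonical models}
The set $S_\alpha$ is a class, by semicontinuity of the log canonical threshold. For simple $f$ and $\alpha=1$, the following statement is the counterpart of a known one for complements of hyperplane arrangements; see \cite{HKT}.

\begin{prop}\label{P:ample}
For rational $\alpha\in(\lct(f),1]$, the divisor $D_\alpha$ is ample on $\cH_f[S_\alpha]$.
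\end{prop}
\begin{proof}
Put $S=S_\alpha$ and $c=2\alpha-1$, so that $S$ consists of the small types. By \eqref{E:canonical}, the restriction of $D_\alpha$ to the product \eqref{E:fiber} is the sum of the divisors $D_\alpha$ of the factors. Each factor has $\lct(q)<\alpha$. So by induction on $\mu$, the divisor $D_\alpha$ is ample over $\cP_f$, and $D_\alpha+kL$ is ample for $k\gg0$. It is therefore enough to show that $D_\alpha-\varepsilon L$ is nef for some $\varepsilon>0$.

By the Riemann--Hurwitz formula, $K_{\cP_f}+\alpha\Delta$ pulls back to $K_Y+c\sum M_r$. For any rational weights $\lambda$ on $\Phi$, formula \eqref{E:canonical} thus reads, on $Y_S$,
\begin{gather*}
D_\alpha\equiv\pi^*\Bigl(K_Y+\sum\lambda_rM_r\Bigr)+G_\lambda,\\
G_\lambda=\sum_r(c-\lambda_r)\pi^*M_r-\sum_{T\notin S}(c|T|-\rk T)\frac{d_T}{h_T}E_T.
\end{gather*}
By Lemma \ref{L:arcs}, every arc satisfies
\begin{equation}\label{E:order}
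\ord_\gamma G_\lambda=\int_0^\infty\bigl(\varrho(\Phi(s))-\lambda(\Phi(s))\bigr)\,ds .
\end{equation}
Hence $G_\lambda$ is effective provided that all $\lambda_r\leq c$, and that $\lambda(J)\leq\rk J$ whenever $J$ lies in some $\Phi^y$.

Given $z\in Y_S$, choose an arc $\gamma$ centered at $z$. We find weights that satisfy these two conditions, make \eqref{E:order} vanish for $\gamma$, and make $K_Y+\sum\lambda_rM_r$ ample.

\emph{The simple case.} Here $\Phi$ is large, and no $\Phi^y$ has full rank. Apply Lemma \ref{L:weights} to the chain formed by $\Phi$ and the $\Phi(s)$. By (iii), we may then slightly increase the weight of one root outside $\Phi(0)$. Now $\lambda(\Phi)>\mu$, which gives ampleness on $Y=\PP^{\mu-1}$.

\emph{The parabolic case.} Apply Lemma \ref{L:weights} to the chain of the $\Phi(s)$. Give weight $c$ to a set of roots that forms a basis modulo the span of $\Phi(0)$, and weight $0$ to the remaining roots. Since $c\leq1$, property (i) holds on all of $\Phi$. The roots of positive weight span, so they define a finite map from $Y$ to a power of $E$. Hence $\sum\lambda_rM_r$ is ample, while $K_Y=0$.

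In both cases $G_\lambda$ is an effective $\QQ$-Cartier divisor that misses $z$. So it has nonnegative degree on every complete irreducible curve through $z$. There are finitely many chains of subsystems, so finitely many $\lambda$ suffice for all $z$. It follows that $D_\alpha-\varepsilon L$ is nef for small $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}(5)]
Let $\rho\colon\cH_f[A_1]\to\cH_f[S_\alpha]$ be the reduction morphism. By \eqref{E:canonical},
\[
D_\alpha-\rho^*D_\alpha=\sum_{A_1\neq T\in S_\alpha}\mu_Td_T\bigl(\lct(T)-\alpha\bigr)E_T.
\]
This divisor is effective and exceptional. So the two section rings agree in sufficiently divisible degrees, and Proposition \ref{P:ample} gives the first claim. For $\alpha\leq\lct(f)$ we have $\cH_f[S_\alpha]=\cP_f$, on which $D_\alpha$ has degree $\mu d(\alpha-\lct(f))$. This gives the second claim.
\end{proof}

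\section{The stabilization morphism}\label{S:stabilization}

We start with the first step of stable reduction, as in \cite{Has}.

\begin{lemma}\label{L:first-step}
Let $f$ be arbitrary. After a finite base change, every one-parameter smoothing of $C$ has a model with central fiber $\widetilde C\cup C_b$, for some $b\neq0$. The smooth curves in $\cT_f$ are exactly the smooth planar tails.
\end{lemma}
\begin{proof}
Locally the smoothing is $F_a+\sum c_jm'_j=0$, where the $m'_j$ are monomials of degree at least $d$, and $a$ and the $c_j$ vanish at the center. The general fiber is smooth, so $a$ is not identically zero. After base change, $a=t\cdot b$ with $b(0)\neq0$. Adding $\sum c_ju^{\deg m'_j-d}m'_j(\xi,\eta)$ to the equation in \eqref{E:standard} gives the required model.

Local deformations of $C$ extend to global ones, so every smooth $C_b$ occurs. If $C_b$ is singular and nodal, it is the stable tail, by Lemma \ref{L:components}(a). If it has a worse singular point $q$, the stable tail is reducible. Indeed, it contains the normalization of a stable component of $C_b$, and also a tail of $q$, whose log canonical degree is $\mu_q-1>0$.
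\end{proof}

Now let $f$ be simple or parabolic. Stabilizing the last curve of a tower defines a morphism $\st\colon\cH_f[A_1]\to\Mg{g,n}$. The following theorem completes the proof of Main Theorem \ref{main1}.

\begin{theorem}\label{T:normalization}
The morphism $\st$ is representable and finite, and it maps $\cH_f[A_1]$ birationally onto $\cT_f$.
\end{theorem}
\begin{proof}
\emph{The image.} By Lemma \ref{L:first-step} and irreducibility, the image lies in $\cT_f$. Conversely, consider the model of a smoothing given by that lemma. By the properness in Proposition \ref{P:sprouting}, after base changes we can sprout its non-nodal points, one type at a time. The final central fiber is the union of $\widetilde C$ with the last curve of a tower. So the image is $\cT_f$.

\emph{Finiteness.} By Lemma \ref{L:components}(a), stabilization contracts exactly the unstable components of the various planar tails. Let $q$ be a non-nodal singular point of the first curve $C_b$ of a tower. We claim that some attaching node over $q$ joins two stable components. By Lemma \ref{L:components}(b), at most one branch at $q$ lies on an unstable component of $C_b$, and at most one is attached to an unstable component of the new tail. Moreover, such branches are smooth. This proves the claim if $q$ has a singular branch or has three branches. Otherwise $q$ is of type $A$ with two branches, and the new tail has no unstable component, so the claim holds again.

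Consequently, a power of $t_q$ is the smoothing parameter of a node of the stable curve. The nodes of $C_b$ also survive in the stable curve. Suppose that $\st$ contracts a complete irreducible curve $Z$. No node is smoothed along $Z$, so the singularity types of $C_b$ are constant along $Z$.

If the image of $Z$ in $\cP_f$ were a curve, then by Lemma \ref{L:local-weyl} a curve above it in $Y$ would be contained in, or disjoint from, each mirror. In $\PP(V)$ it would lie in all mirrors. In $\Hom(Q,E)$ every root would be constant on it. Both are impossible. So $Z$ lies in a fiber over $\cP_f$. On the product \eqref{E:fiber}, the map $\st$ is the product of the stabilization morphisms of the factors, followed by a gluing map. It is finite by induction on $\mu$, a contradiction.

\emph{Representability.} Let an automorphism of a tower act trivially on the stable curve. By Lemma \ref{L:pinkham}, it acts on $C_b$ by an element of $\GG_m$, which fixes the stable components pointwise. A nontrivial element fixes no curve in the plane except possibly one coordinate axis. That axis would be the only stable component. By Lemma \ref{L:components}(b) it would then have at most two special points, which is absurd. So the automorphism is trivial on $C_b$. The same argument applies in turn to each later tail.

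\emph{Birationality.} Over the locus of smooth curves, $\st$ is the map $\cP_f\smallsetminus\Delta\to\cT_f\cap\mathcal M_{g,n}$. This is a proper surjective monomorphism onto a reduced stack, hence an isomorphism.
\end{proof}

\begin{example}[Two towers with the same stable curve]\label{E:E6}
The root system $E_6$ has parabolic subsystems $A_5$ and $D_5$, and each of these contains a parabolic $A_4$. Let $T$ be $A_5$ or $D_5$. Choose a planar tail of $E_6$ whose only singularity is of type $T$. Sprout from it a planar tail of $T$ whose only singularity is of type $A_4$. Finally, sprout a fixed smooth planar tail $C'$ of $A_4$.

The first tail is irreducible of arithmetic genus $3$, and both $A_5$ and $D_5$ have two branches and $\delta$-invariant $3$. The second tail is irreducible of arithmetic genus $2$. So each of the two has normalization $\PP^1$ with three special points. For either $T$, the stable curve consists of two rational curves meeting twice, one carrying the marked point and the other meeting $C'$. The two towers are not isomorphic. Hence $\cT_{E_6}$ is not normal, and the intermediate curves of a tower cannot be omitted from the data.
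\end{example}

\section{Singularities of the stack of stable limits}\label{S:converse}

Now $f$ is arbitrary. We first find planar tails near which $\cT_f$ can be computed.

\begin{lemma}\label{L:special}
Suppose that $f$ is not of type $A$, $D$ or $E_6$. Then $f$ has a planar tail whose only singularity is
\begin{equation}\label{E:I}
y^3+x^4.
\end{equation}
If $\lct(f)<1/2$, it also has one whose only singularity is
\begin{align}
y^3+x^2y^2+x^7&\quad\text{if $f$ has order $3$},\label{E:II}\\
y^4+x^2y^2+x^5&\quad\text{if $f$ has order at least $4$}.\label{E:III}
\end{align}
These tails can be chosen so that:
\begin{enumerate}
\item[(a)] the family over $\cP_f$ is versal at the tail;
\item[(b)] no curve germ in $\cP_f$ through the tail preserves both the singularity and the pointed normalization.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w_x=w_y$, choose general linear coordinates. If $f$ has order $3$, then $w_x<w_y$ and its monomial of lowest order is $y^3$. In all cases $w_x+2w_y<d$. The condition $\lct(f)<1/2$ says that $2w_x+2w_y<d$. Since $f$ is reduced, it contains a monomial $x^k$ or $x^ky$.

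It follows that each monomial of the relevant normal form either occurs in $f$ or has degree less than $d$. The one exception is $y^4$ in \eqref{E:III} when $xy^3$ occurs in $f$; we call this the \emph{exceptional case}. Let $F$ be the sum of $f$ and a general linear combination of those monomials of the normal form that have degree less than $d$. The base locus of this linear system is the origin, together with the line $x=0$ in the exceptional case. On that line $F_x$ is a nonzero multiple of $y^3$. By Bertini's theorem, the origin is the only singular point of $F=0$. Its type is the stated one, by the classification in \cite{Arn}. After a unipotent substitution, $F$ defines a planar tail $C_0$.

(a) By \eqref{E:decomposition}, it suffices to show that polynomials of degree less than $d$ span the local Tjurina algebra of $F$. For \eqref{E:I} it is spanned by the $x^iy^j$ with $i\leq2$ and $j\leq1$, which have degree less than $d$. In the other two cases, Nakayama's lemma gives, respectively,
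\begin{align*}
(F,\,xF_x,\,yF_y,\,x^2F_y)&=(y^3,x^2y^2,x^4y,x^7),\\
(F,\,xF_x,\,yF_x,\,xF_y,\,yF_y)&=y\,(x,y)^3+(x^5).
\end{align*}
All monomials outside these ideals have degree less than $d$.

(b) Let $C_s$ be such a germ, with its singular point translated to the origin. Identify the pointed normalizations holomorphically in $s$. The coordinates on $C_s$ become functions $x_s,y_s$ on the normalization of $C_0$, with the same bounds on their poles as $x,y$. We show that they are polynomials in $x,y$. Let $\m$ be the maximal ideal of the singular point, and let $\widetilde\cO$ be the normalization of its local ring. Then $x_s,y_s\in\m\widetilde\cO$. The conductor in the three cases is $\m^2\widetilde\cO$, $x^4\widetilde\cO$ and $\m^3\widetilde\cO$.

For \eqref{E:I}, let $\varphi$ be $x_s$ or $y_s$. Then $x\varphi$ and $y\varphi$ are regular on the affine part of $C_0$. Represent them by polynomials $A_1,A_2$, with degrees bounded as in \eqref{E:poles}. The polynomial $yA_1-xA_2$ vanishes on $C_0$ and has degree at most $w_x+2w_y<d$. So it is zero, and $\varphi=A_1/x$ is a polynomial.

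For \eqref{E:II}, subtract a multiple of $x_s$ from $y_s$ so that $y_s=0$ is the tangent line. One branch is smooth and the other is of type $A_4$, so $y_s\in x^2\widetilde\cO$. Let $\varphi$ be $xx_s$ or $y_s$, and represent $x^2\varphi$ and $y\varphi$ by $A_1,A_2$. Then $yA_1-x^2A_2$ has degree at most $2w_x+2w_y<d$, and as before $\varphi$ is a polynomial. The polynomial $xx_s$ has degree at most $2w_x<w_y$ and lies in $x^2\widetilde\cO$. So $x_s$ is a multiple of $x$.

For \eqref{E:III}, let $\varphi$ be $x_s$ or $y_s$, and represent $x^2\varphi$, $xy\varphi$, $y^2\varphi$ by $A_1,A_2,A_3$. Again $yA_1=xA_2$. The polynomial $yA_2-xA_3$ has degree at most $w_x+3w_y\leq d$. It is zero outside the exceptional case, and in that case it is a multiple of $F$, which is divisible by $x$. Hence $x^2$ divides $A_1$, and $\varphi$ is a polynomial on every component other than the line $x=0$. In the exceptional case $x_s$ is then a multiple of $x$ on those components. Moreover, every $C_s$ contains that line, being cubic in $y$ with a quadruple point at the origin.

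In each case we get a substitution of degrees at most $(w_x,w_y)$, close to the identity for small $s$, that carries $C_0$ to $C_s$ as a pointed curve. By Lemma \ref{L:pinkham} the germ is constant.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}(1)]
In types $A$ and $D$ the stack is smooth \cite{Fed}, and $E_6$ is Example \ref{E:E6}. In the remaining cases, take the tail $C_0$ with the singularity \eqref{E:I}. On a neighborhood $U\subset\cP_f$ of $C_0$, the family is versal with simple singularities. The construction of Section \ref{S:towers} over $U$ gives a smooth separated stack of towers with nodal last curve. By Lemmas \ref{L:pinkham} and \ref{L:first-step}, it maps birationally to a component of $\cT_f$. Attaching the two towers of Example \ref{E:E6} to $C_0$ gives two distinct points with the same image.

Each of these points is isolated in its fiber. Indeed, $C_0$ and all planar tails of $E_6$ are irreducible, so the attaching node between them survives stabilization. A curve germ in the fiber therefore preserves the $E_6$ point and the pointed normalization of $C_0$. By Lemma \ref{L:special}(b) it lies over $C_0$, and by Theorem \ref{T:normalization} for $E_6$ it is constant.

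If $\cT_f$ were normal, Zariski's main theorem would make the map of coarse spaces an open immersion on its quasi-finite locus. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}(2)]
Take the tail $C_0$ of Lemma \ref{L:special} with the singularity $y^p+x^2y^2+x^q$, where $(p,q)=(3,7)$ or $(4,5)$. The Tjurina algebra has the basis $1,xy,y,\dots,y^{p-1},x,\dots,x^{q-1}$. So we can write the miniversal deformation as a family of space curves
\[
z^2+P(y)+Q(x)=c_0,\qquad xy=a+z,
\]
where $P$ and $Q$ are monic of degrees $p$ and $q$, without constant term. Give $x,y,z$ the weights $(k_x,k_y,k_z)=(6,14,21)$ or $(4,5,10)$, respectively. Then
\[
qk_x=pk_y=2k_z,\qquad k_z=k_x+k_y+1.
\]
Introduce new parameters $t,a'$ and monic polynomials $P_1,Q_1$ by
\begin{gather*}
c_0=t^{2k_z},\qquad a=t^{k_x+k_y}a',\\
P(y)=t^{2k_z}P_1(y/t^{k_y}),\qquad Q(x)=t^{2k_z}Q_1(x/t^{k_x}).
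\end{gather*}
This map of parameter spaces is \'etale where $t\neq0$. By Lemma \ref{L:special}(a), its pullback to an \'etale chart of $\cP_f$ at $C_0$ is a smooth scheme $U$. We work near the point $o\in U$ over $C_0$ at which $t=a'=0$, $P_1=y^p$ and $Q_1=x^q$.

\emph{A nodal family over $U$.} As in Section \ref{S:standard}, substitute
\[
(x,y,z,t)=(u^{k_x}\xi,\ u^{k_y}\eta,\ u^{k_z}\omega,\ u\zeta),
\]
divide the two equations by $u^{2k_z}$ and $u^{k_x+k_y}$, remove $\xi=\eta=\omega=\zeta=0$, and take the quotient by $\GG_m$. At $u=\zeta=0$ the equations become $\omega^2+\eta^p+\xi^q=\xi\eta=0$, a complete intersection that is smooth off the origin. So again the fibers over $t=0$ consist of the normalized curve and a tail, joined at nodes. The chart $\zeta\neq0$ is
\[
\omega^2+P_1(\eta)+Q_1(\xi)=1,\qquad\xi\eta=a'+t\omega.
\]
At $o$ this is the union of two smooth curves of positive genus, meeting at the two nodes $(0,0,\pm1)$. Solving the first equation for $\omega$, we find that their smoothing parameters are $a'\pm t+O(t^2)$. Let $B_+$ and $B_-$ be the divisors they define, and let $B_0=\{t=0\}$.

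Stabilization now gives a morphism $\psi\colon U\to\cT_f^\nu$. The general curve over $B_0$ is reducible, by Lemma \ref{L:components}(a). The general curve over $B_\pm$ is irreducible with one node. Away from these three divisors the curves are smooth, and $\psi$ is \'etale there by Lemma \ref{L:pinkham}.

\emph{The map $\psi$ is quasi-finite at $o$.} Along a curve germ in its fiber both nodes persist, so $t=a'=0$. The image of the germ in $\cP_f$ is then constant by Lemma \ref{L:special}(b). On the component $\omega^2=1-P_1(\eta)$, the zeros and poles of $\eta$ are special points, so $\eta$ is determined up to a scalar. The product of its finite branch values is $\pm1$, so this scalar is a root of unity. Hence $P_1$ is constant along the germ, and so is $Q_1$. The germ is therefore constant.

\emph{Conclusion.} The map $\psi$ is unramified at the general point of $B_\pm$, since a node parameter vanishes there to first order. If $K+\alpha\delta_\irr+\delta_\red$ is $\QQ$-Cartier on $\cT_f^\nu$, its pullback is thus
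\[
K_U+\alpha(B_++B_-)+B_0 .
\]
Log canonicity passes to such quasi-finite pullbacks \cite[Proposition 5.20]{KM}. But all three divisors contain the codimension two locus $t=a'=0$. Blowing it up gives a divisor of log discrepancy $2-(2\alpha+1)$, which is negative for $\alpha>1/2$.
\end{proof}

\end{document}
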